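\documentclass[12pt,reqno,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\caG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\Lfull}{L_V^{\partial p(V)}}
\newcommand{\Lsite}[1]{L_{\{#1\}}^{\partial p(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{A Short Proof of the Sitewise Generator Decomposition for Generalized Zero-Range Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of van Tol \cite{vantol} on boundary-driven generalized zero-range processes. The theorem says that the generator and a sum of single-site generators have the same average under every inhomogeneous product of equilibrium marginals. We subtract the two operators before averaging. Their difference is an explicit sum, and one change of variables shows that each of its terms has mean zero. The argument applies directly to a general test function, with no approximation step. We also identify a single summability condition that suffices for the theorem, and show by an example that it cannot be omitted.
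\end{abstract}

\section{Introduction}

A particle system in contact with several reservoirs typically settles into a non-equilibrium steady state (NESS), and few such states can be computed. For the zero-range process the NESS is a product measure with site-dependent parameters \cite{levine}. Generalized zero-range processes allow a whole batch of particles to jump at once, at a rate determined by the site that the batch leaves. Their product stationary measures were studied in \cite{greenblatt,evans,fajfrova}. With boundary driving the NESS need not be a product. For the harmonic models of \cite{frassek}, for instance, it is a mixture of product measures \cite{carinci,giardina}.

Recently, van Tol \cite[Theorem 2.1]{vantol} found a general principle behind such mixtures. Under an inhomogeneous product of equilibrium marginals, each site may treat its neighbors as reservoirs without changing the average of the generator. He used this to construct steady states on a graph from steady states of one site, with applications to asymmetric harmonic models and to models with shocks.

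The proof in \cite{vantol} is, to our knowledge, the only one available in this generality. It tests an edge generator and two reservoir generators against indicators of two-site configurations. The resulting gain and loss sums are evaluated and compared, and infinite sums coming from the two reservoir generators cancel. General functions are then reached by linearity and a limiting argument.

In this paper we show that these computations can be avoided. Moving a batch from $i$ to $j$ and deleting that batch at $i$ happen at the same rate, so the two loss terms cancel before any average is taken. What remains is a discrete gradient at $j$, evaluated with the batch removed from $i$. A shift of the summation variable turns its average into that of the insertion term at $j$.

The ideas we use have a history. The shift is the Mecke formula \cite{mecke} when the marginals are Poisson, and the one-site identity behind it is also used in \cite{vantol}. For single jumps on a chain, Levine, Mukamel and Sch\"utz \cite[(10)--(12)]{levine} computed the action of the generator on an inhomogeneous product measure from a creation relation and an annihilation relation. We use only the second, in transposed form and for batches. In queueing theory the same property is called quasi-reversibility \cite{kelly}; see \cite{henderson} for networks with batches. The closest precedent for our argument is the derivation of product-form stationary laws by comparing a network with its isolated nodes, so that only cross terms between pairs of nodes remain \cite{chao,cmst,serfozo}. Our identity \eqref{eq:difference} is a comparison of this kind, written for test functions and without any stationarity assumption. The decomposition theorem is van Tol's, and our contribution is its short derivation.

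\subsection{Summary of the results}

\begin{itemize}
\item[\textbf{1.}] \textbf{Proof of the decomposition:} Theorem \ref{thm:decomposition} is the decomposition of \cite{vantol}, for every finite graph, arbitrary asymmetric mass functions and every admissible parameter profile. Its proof consists of the identities \eqref{eq:shift} and \eqref{eq:difference} and uses no result from the literature.

\item[\textbf{2.}] \textbf{The finiteness hypothesis:} In \cite{vantol} the expressions in the theorem are assumed to be finite, and the mode of convergence is left implicit. We take this to mean absolute convergence, and we need it only for the insertion terms along edges of the graph. Example \ref{ex:counter} shows that the statement is false if one asks only that the test function and its images under the generators be integrable.
\end{itemize}

\subsection{Organization of this paper}

Section \ref{subsec:model} fixes the model, and Section \ref{subsec:decomposition} contains the theorem and its proof. The remaining two sections are not needed for that proof. Section \ref{subsec:finiteness} discusses the hypothesis, and Section \ref{subsec:stationary} recovers the stationarity criterion of \cite{vantol}.

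\section{Generalized zero-range processes and their decomposition}

\subsection{Definition of the processes}\label{subsec:model}

We keep the notation of \cite{vantol}. Let $G=(V,E)$ be a finite simple graph, $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Configurations are vectors $\eta\in\N_0^V$, and $\e_i$ is the $i$-th unit vector. Each $i\in V$ carries a finite, possibly empty, set $V_g(i)$ of \emph{ghost sites}, which represent reservoirs. For $i\in V$, the notation $j\sim i$ means that $\{i,j\}\in E$ or $j\in V_g(i)$. The rates are built from a \emph{potential function} $\phi:\N_0\to(0,\infty)$ and from \emph{mass functions} $M_{i,j},M_{j,i}:\N\to[0,\infty)$, given for all $j\sim i$.

\begin{definition}[Equilibrium marginals and admissible parameters]
For $q\geq0$ put $Z(q):=\sum_{n\geq0}q^n/\phi(n)$, with $0^0=1$. Let $\mathsf D$ be the set of $q\geq 0$ for which $Z(q)$ and all the series $\sum_{k\geq1}(M_{i,j}(k)+M_{j,i}(k))q^k$, $j\sim i$, are finite. For $q\in\mathsf D$ set
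\begin{equation}\label{eq:marginal}
\nu_q(n):=\frac{q^n}{Z(q)\,\phi(n)},\qquad n\in\N_0 .
\end{equation}
\end{definition}

Every ghost site $j$ has a fixed parameter $p_j\in\mathsf D$. The parameters of the sites in $V$ form a \emph{profile} $p\in\mathsf D^V$, which is free to vary.

\subsubsection{Rates in the bulk}

An edge $\{i,j\}\in E$ has generator $L_{\{i,j\}}:=L_{i\to j}+L_{j\to i}$, where
\begin{equation}\label{eq:bulk}
(L_{i\to j}f)(\eta):=\sum_{k=1}^{\eta_i}M_{i,j}(k)\frac{\phi(\eta_i)}{\phi(\eta_i-k)}
\bigl[f(\eta-k\e_i+k\e_j)-f(\eta)\bigr].
\end{equation}

\subsubsection{Reservoirs}

A neighbor $j\sim i$ acts on site $i$ as a reservoir through
\begin{equation}\label{eq:reservoir}
\begin{aligned}
(L_i^{p_j}f)(\eta):={}&\sum_{k=1}^{\infty}M_{j,i}(k)\,p_j^k\bigl[f(\eta+k\e_i)-f(\eta)\bigr]\\
&+\sum_{k=1}^{\eta_i}M_{i,j}(k)\frac{\phi(\eta_i)}{\phi(\eta_i-k)}\bigl[f(\eta-k\e_i)-f(\eta)\bigr].
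\end{aligned}
\end{equation}
The superscript records both the neighbor and its parameter. We call the summands in \eqref{eq:bulk} \emph{transfer} terms, and those in the two lines of \eqref{eq:reservoir} \emph{insertion} and \emph{removal} terms.

\begin{definition}[Full and single-site generators]
We set
\begin{equation}\label{eq:generators}
\Lfull:=\sum_{\{i,j\}\in E}L_{\{i,j\}}+\sum_{i\in V}\sum_{j\in V_g(i)}L_i^{p_j},
\qquad
\Lsite{i}:=\sum_{j\sim i}L_i^{p_j}.
\end{equation}
A function $f:\N_0^V\to\R$ is in the domain of these generators if the sums over $k$ that define them converge at every $\eta$.
\end{definition}

\subsection{Single-site decomposition}\label{subsec:decomposition}

For $p\in\mathsf D^V$ we write
\[
\mu_p:=\bigotimes_{i\in V}\nu_{p_i},\qquad
(\caG g)(p):=\sum_{\eta\in\N_0^V}\mu_p(\eta)g(\eta),\qquad
(\nabla_j^kg)(\eta):=g(\eta+k\e_j)-g(\eta).
\]
If $L$ is one of the generators above, then $(\caG[Lf])(p)$ is a series over configurations and jumps. We call it \emph{finite} when this series converges absolutely.

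\begin{theorem}[Single-site decomposition]\label{thm:decomposition}
Let $p\in\mathsf D^V$ and let $f$ be in the domain of the generators. If the expressions below are finite, then
\begin{equation}\label{eq:decomposition}
\Bigl(\caG\bigl[\Lfull f\bigr]\Bigr)(p)
=\Bigl(\caG\Bigl[\sum_{i\in V}\Lsite{i}f\Bigr]\Bigr)(p)
=\sum_{i\in V}\Bigl(\caG\bigl[\Lsite{i}f\bigr]\Bigr)(p).
\end{equation}
More generally, $\Lfull f-\sum_{i\in V}\Lsite{i}f$ is $\mu_p$-integrable with mean zero as soon as
\begin{equation}\label{eq:hypothesis}
\sum_{k\geq1}M_{i,j}(k)\,p_i^k\,\bigl(\caG|\nabla_j^kf|\bigr)(p)<\infty
\qquad\text{for all $i,j$ with }\{i,j\}\in E .
\end{equation}
\end{theorem}

We use the convention $0\cdot\infty=0$. The series in \eqref{eq:hypothesis} consists of the absolute values of some of the insertion terms of $(\caG[\Lsite{j}f])(p)$. Hence the first assertion follows from the second by linearity. Figure \ref{fig:triangle} shows the idea of the proof.

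\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={font=\small}]
\node (a) at (0,1.8) {$\xi+k\e_i$};
\node (b) at (6,1.8) {$\xi+k\e_j$};
\node (c) at (3,0) {$\xi$};
\draw[->,thick] (a) -- node[above] {transfer} (b);
\draw[->,thick,dashed] (a) -- node[below left] {removal at $i$} (c);
\draw[->,thick,dashed] (c) -- node[below right] {insertion at $j$} (b);
\end{tikzpicture}
\caption{A jump of the full generator (solid) and the two single-site jumps that replace it (dashed). Under $\mu_p$, all three carry the probability flow $M_{i,j}(k)p_i^k\mu_p(\xi)$. The increments of $f$ along the dashed arrows add up to its increment along the solid one.}
\label{fig:triangle}
\end{figure}

\begin{proof}
For $i\in V$ and $k\in\N$ define
\[
(A_i^kg)(\eta):=\frac{\phi(\eta_i)}{\phi(\eta_i-k)}\,g(\eta-k\e_i)\quad\text{if }\eta_i\geq k,
\qquad (A_i^kg)(\eta):=0\quad\text{otherwise}.
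\]
By \eqref{eq:marginal} we have $\nu_q(n+k)\phi(n+k)/\phi(n)=q^k\nu_q(n)$. The substitution $\eta=\xi+k\e_i$ therefore gives, for $g$ nonnegative or $\mu_p$-integrable,
\begin{equation}\label{eq:shift}
\bigl(\caG[A_i^kg]\bigr)(p)=p_i^k\,(\caG g)(p).
\end{equation}

Now subtract the single-site generators from the full one. The ghost terms cancel. For an ordered pair $(i,j)$ with $\{i,j\}\in E$, the coefficient $M_{i,j}(k)$ multiplies a transfer term in $L_{i\to j}$, a removal term in $L_i^{p_j}$ and an insertion term in $L_j^{p_i}$. The first minus the second is $A_i^k\nabla_j^kf$, and the third is $p_i^k\nabla_j^kf$. Thus, pointwise,
\begin{equation}\label{eq:difference}
\Lfull f-\sum_{i\in V}\Lsite{i}f
=\sum_{(i,j):\,\{i,j\}\in E}\ \sum_{k\geq1}M_{i,j}(k)\,\bigl(A_i^k-p_i^k\bigr)\nabla_j^kf .
\end{equation}
By \eqref{eq:shift} with $g=|\nabla_j^kf|$ and by \eqref{eq:hypothesis}, this series converges absolutely in $L^1(\mu_p)$. By \eqref{eq:shift} with $g=\nabla_j^kf$, each of its nonzero terms has mean zero.
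\end{proof}

\subsection{The finiteness hypothesis}\label{subsec:finiteness}

\begin{remark}[Bounded functions and their limits]\label{rmk:bounded}
For bounded $f$ the hypothesis holds at every $p\in\mathsf D^V$. Indeed, \eqref{eq:shift} with $g=1$ shows that the $\mu_p$-mean of the total jump rate of each generator in \eqref{eq:generators} is at most
\[
R(p):=\sum_{i\in V}\sum_{j\sim i}\sum_{k\geq1}\bigl(M_{i,j}(k)p_i^k+M_{j,i}(k)p_j^k\bigr),
\]
which is finite by the definition of $\mathsf D$. So each series $(\caG[Lf])(p)$ converges absolutely and is at most $2\|f\|_\infty R(p)$ in absolute value.

It follows that \eqref{eq:decomposition} also holds whenever there are bounded functions $f_n$ with $Lf_n\to Lf$ in $L^1(\mu_p)$ for each generator $L$ in \eqref{eq:generators}. This covers the case in which the domain is defined by a joint closure from finitely supported functions.
\end{remark}

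One might try to read ``finite'' more weakly, by first summing over the jumps and then asking only that $f$, $\Lfull f$ and all $\Lsite{i}f$ be $\mu_p$-integrable. The decomposition is false under that reading.

\begin{example}[Integrability alone is not enough]\label{ex:counter}
Take $V=\{1,2\}$ with one edge and no ghost sites, and let $\phi\equiv1$, $M_{1,2}\equiv1$, $M_{2,1}\equiv0$. Then $\mathsf D=[0,1)$. Fix $p=(a,b)$ with $0<b<a<1$, write $\eta=(n,m)$, and put
\[
w(n,m):=a^{-n-m},\qquad f:=w\cdot\bigl(\one\{m=n\}-\one\{m=n+2\}\bigr).
\]
Carrying out the sums over $k$, of which the first telescopes, we obtain
\begin{align*}
\Lfull f&=-w\,\one\{m=n\geq1\}-nf,\\
\Lsite{1}f&=\sum_{k\geq1}A_1^kf-nf,\\
\Lsite{2}f&=-w\,\one\{n\leq m\leq n+1\}-\frac{a}{1-a}f .
\end{align*}
We have $\mu_p(n,m)w(n,m)=(1-a)(1-b)(b/a)^m$. Hence $f$, $nf$ and the two terms containing $w$ are integrable. By \eqref{eq:shift}, $\sum_kA_1^kf$ is integrable too, with mean $\frac{a}{1-a}(\caG f)(p)$. All three images of $f$ are therefore integrable. However, the first minus the other two has the same mean as
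\[
w\cdot\bigl(\one\{n=m=0\}+\one\{m=n+1\}\bigr),
\]
and this mean is strictly positive.
\end{example}

\subsection{Stationary mixtures}\label{subsec:stationary}

We finish with the stationarity criterion \cite[Theorem 2.2]{vantol}. The conditioning argument below is van Tol's. We include it to show that only the bounded case of Theorem \ref{thm:decomposition} is needed, and we state the integrability that the argument uses.

A probability measure $\mu$ is called stationary for a generator $L$ if it solves the balance equations, that is, $\int L\one_\gamma\,d\mu=0$ for the indicator $\one_\gamma$ of every state $\gamma$. Given a Borel probability measure $\Lambda$ on $\mathsf D^V$, let $\mu_\Lambda:=\int\mu_p\,\Lambda(dp)$. Let $K_i(p_{\neq i},dq)$ be the conditional law of $p_i$ given the remaining coordinates $p_{\neq i}$.

\begin{corollary}[Stationarity from single sites]\label{cor:stationary}
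Suppose that, for every $i\in V$ and $\Lambda$-almost every $p$, the measure $\int\nu_q\,K_i(p_{\neq i},dq)$ is stationary for $\Lsite{i}$, viewed as a generator on $\N_0$. Suppose also that the functions $X_{i,\gamma}:=\caG[\Lsite{i}\one_\gamma]$ of $p$ are $\Lambda$-integrable for all $i\in V$ and $\gamma\in\N_0^V$. Then $\mu_\Lambda$ is stationary for $\Lfull$.
\end{corollary}

\begin{proof}
The function $\Lfull\one_\gamma$ is bounded below and does not depend on the profile $p$. Tonelli's theorem and Theorem \ref{thm:decomposition} give
\[
\int\Lfull\one_\gamma\,d\mu_\Lambda=\sum_{i\in V}\int X_{i,\gamma}\,d\Lambda,
\qquad
X_{i,\gamma}(p)=\prod_{j\neq i}\nu_{p_j}(\gamma_j)\int\Lsite{i}\one_{\gamma_i}\,d\nu_{p_i}.
\]
For fixed $p_{\neq i}$, the function $\Lsite{i}\one_{\gamma_i}$ is bounded below and does not involve $p_i$. By Tonelli's theorem and the first assumption, $X_{i,\gamma}$ has conditional mean zero given $p_{\neq i}$. So every term of the sum vanishes.
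\end{proof}

The first assumption holds when $\Lambda$ is a Markov extension of single-site stationary mixing kernels in the sense of \cite{vantol}. The second holds when $\Lambda$ is carried by a compact subset of $\mathsf D^V$, because $|X_{i,\gamma}|\leq2R$ by Remark \ref{rmk:bounded} and $R$ is nondecreasing in each coordinate. This includes the Dirichlet and two-point mixing measures of \cite[Sections 3 and 4]{vantol}.

\end{document}
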